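\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{The largest missing period of a pseudo-Anosov class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Surface homeomorphisms; periodic orbits; Thurston norm}

\begin{abstract}
Let $f$ be an orientation preserving surface homeomorphism of pseudo-Anosov type relative to a finite invariant set, whose complement has Euler characteristic $\chi$. Apart from finitely many topological types, $f$ has a point of least period $n$ for every $n\geq(|\chi|+2)^2/4$. We find the exact value of the largest period which can be missing on all surfaces where it exceeds $\chi^2/8+O(|\chi|)$. On a closed surface of large genus $g$ it is $g^2-2$ if $g$ is odd and $g^2-5$ if $g$ is even.
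\end{abstract}

\maketitle

\section{Introduction}

For a continuous map of the interval, period three forces every other period \cite{LY,Sar}. For a surface homeomorphism, what matters is the isotopy class of the map relative to the orbit (see the survey \cite{Boy}). Kolev \cite{Kol} proved that an orbit of period $3$ of an orientation preserving homeomorphism of the disc forces all periods unless this class is that of a rotation, that is, as soon as it is pseudo-Anosov. Llibre and MacKay \cite{LM} obtained the same conclusion for pseudo-Anosov classes relative to four points of the sphere, and Guaschi \cite{Gua} for three or four points of the disc.

What remains true with more points, or in higher genus? A pseudo-Anosov class forces all but finitely many periods (see \cite{GL}), and the problem is to say how large the exceptions can be. In the disc and the annulus, rotation intervals give information: see the last remark of \cite{Kol}, and Boyland's theorem on Farey intervals \cite{Boy92}. These arguments rest on theorems of Poincar\'e--Birkhoff type and do not apply in higher genus.

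Let $S$ be a closed connected oriented surface of genus $g$ and $P\subset S$ a set of $p\geq0$ marked points, with
\[
m=-\chi(S\setminus P)=2g-2+p>0 .
\]
An orientation preserving homeomorphism $f$ of $S$ with $f(P)=P$ is \emph{of pseudo-Anosov type} if it is isotopic, relative to $P$, to a pseudo-Anosov homeomorphism of $(S,P)$. No smoothness is assumed. Surfaces with boundary are covered by collapsing each boundary circle to a marked point.

\begin{thm}\label{thm:bound}
There is an absolute constant $n_0$ such that every homeomorphism of pseudo-Anosov type, on any surface $(S,P)$, has a periodic point of least period $n$ for every
\[
n\geq\max\bigl(n_0,\ (m+2)^2/4\bigr).
\]
\end{thm}

We can be more precise. Let $N(g,p)$ be the largest integer which fails to be a least period for some $f$ of pseudo-Anosov type on $(S,P)$, or $0$ if there is none. Thus the theorems of Kolev and Llibre--MacKay correspond to the value $N(0,4)=0$. For $k\geq3$ put
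\[
\Phi(k)=\max\{bd:\ b+d=k,\ \gcd(b,d)=1\}=
\begin{cases}
(k^2-1)/4&k\text{ odd},\\
k^2/4-1&k\equiv0\pmod4,\\
k^2/4-4&k\equiv2\pmod4.
\end{cases}
\]

\begin{thm}\label{thm:exact}
There are absolute constants $m_0$ and $C$ such that the following holds when $m\geq m_0$.
\begin{enumerate}
\item If $p\leq4$, then $N(g,p)=g^2-2$ for odd $g$ and $N(g,p)=g^2-5$ for even $g$.
\item $N(0,p)=\Phi(p)-p$.
\item $N(1,p)=\Phi(p)$.
\item If $g\geq2$ and $p\geq5$, then $N(g,p)\leq m^2/8+Cm$. The constant $1/8$ cannot be lowered.
\end{enumerate}
\end{thm}

In particular, on a closed surface of large genus $g$, a pseudo-Anosov class forces all periods $n\geq g^2$. For odd $g$ this threshold can be lowered by one and no more. The constants are effective but large, and we do not know whether $n_0$ can be dropped from Theorem~\ref{thm:bound}.

The proof produces a rotation interval where none is given. A missing period of order $m^2$ yields an approximate eigenfunction of the pseudo-Anosov map, hence an invariant cohomology class whose rotation interval is very short. The symmetry of the Thurston norm limits how short it can be. In the extremal case the mapping torus has a fibre of Euler characteristic $-2$, and the closed orbits can be counted. The Fourier argument in the first step is of a kind familiar in additive combinatorics (compare \cite{BT}). The count uses Fried's twisted zeta functions \cite{Fri83}, and a symmetry analogous to those in \cite{McM,HT}. The examples come from the study of small dilatations \cite{HK,KT,KT2,KKT}.

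Section 2 collects the facts we need, and Section 3 contains the proof of both theorems.

\section{Background and definitions}

We write $\N=\{0,1,2,\dots\}$. Homology has integer coefficients unless others are shown.

\subsection{Pseudo-Anosov homeomorphisms}

Let $\phi$ be a pseudo-Anosov homeomorphism of $(S,P)$, see \cite{FLP}. It contracts stable leaves and expands unstable leaves. One-prong singularities are allowed only in $P$. A point is \emph{special} if it is marked or singular, and \emph{regular} otherwise. Let $\Sigma$ be the set of special points.

\subsubsection{}\label{prongs}
Let $k_z$ be the number of unstable prongs (half-leaves) at $z\in\Sigma$. Then
\[
\sum_{z\in P}k_z+\sum_{z\in\Sigma\setminus P}(k_z-2)=2m .
\]
Hence $\Pi=\sum_{z\in\Sigma}k_z$ lies between $2m$ and $6m$. Each prong is dense and contains no periodic point other than its origin. There is no closed leaf, and $\phi$ is topologically mixing.

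\subsubsection{}\label{persist}
If $\phi$ has a regular point of least period $n$, then every homeomorphism isotopic to $\phi$ relative to $P$ has a point of least period $n$ (see \cite{AF,Hal,Boy}). We say that $n$ is \emph{missing} if $\phi$ has no regular point of least period $n$.

\subsubsection{}\label{index}
A regular fixed point has index $-1$ if the unstable direction keeps its orientation, and $+1$ otherwise. If a fixed special point $z$ is blown up into a circle, this circle has total index $-k_z$ if the prongs are fixed, and contains no fixed point otherwise.

\subsection{Mapping tori}

For an invariant set $Q$ with $P\subset Q\subset\Sigma$, let $M_Q$ be the mapping torus of $\phi$ with the points of $Q$ blown up into circles. Its interior is hyperbolic, by Thurston's theorem. It carries the suspension flow, and the class $\alpha\in H^1(M_Q)$ of the fibre gives the periods of closed orbits. An unstable prong ends at a periodic point of the boundary, whose closed orbit we call a \emph{prong curve}.

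\subsubsection{}\label{norm}
The Thurston norm \cite{Thu} of $\xi\in H^1(M_Q)$ is the minimum of $-\chi(F)$ over oriented embedded surfaces $F$ dual to $\xi$ with no sphere or disc component. It extends to a norm on $H^1(M_Q;\R)$, and fibres realise the minimum. For any norm which takes integer values on a lattice, the dual unit ball is a polytope with vertices in the dual lattice \cite[Theorem 2]{Thu}.

\subsubsection{}\label{fried}
The class $\alpha$ is interior to the cone over a top-dimensional face of the unit ball. This closed cone consists of the classes which are non-negative on all closed orbits. A primitive integral class which is positive on all closed orbits is dual to a connected cross-section, whose first return map is pseudo-Anosov. This is due to Fried \cite[Expos\'e 14]{FLP}; see \cite[Appendix A]{Lan} for manifolds with boundary.

\subsubsection{}\label{adams}
An incompressible, properly embedded pair of pants in $M_Q$ is isotopic, in the interior of $M_Q$, to a totally geodesic thrice-punctured sphere \cite{Ada}. Such a surface contains no simple closed geodesic, and exactly one simple geodesic joining two given distinct ends.

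\subsection{A Markov graph}

The graph $\Gamma$ of a Markov partition has a vertex for each rectangle, and an arrow $R\to R'$ for each component of $\operatorname{int}R\cap\phi^{-1}(\operatorname{int}R')$. We map it to $M_\Sigma$ by choosing a point in each rectangle. An arrow is sent to a path which goes inside $R$ to that component, follows the flow for time one, and ends inside $R'$. Walks in $\Gamma$ are directed, and $|w|$ is the length of the walk $w$. A \emph{simple cycle} is a closed walk with no repeated vertex.

\begin{lem}\label{lem:markov}
There is a Markov partition with $K=3\Pi/2$ rectangles, so that $3m\leq K\leq9m$, whose sides lie on prongs and whose corners include the $2\Pi$ sectors at special points. Moreover:
\begin{enumerate}
\item[(a)] if $R$ and $R'$ are adjacent along an arc, there are two walks of the same length, at most $2K$, which either start at a common vertex and end at $R$ and $R'$, or start at $R$ and $R'$ and end at a common vertex;
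\item[(b)] the closed walks generate $H_1(M_\Sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the union of the initial segments of length $1$ of the stable prongs. Follow each unstable prong until it first returns to $I$, and call $I^u$ the union of these segments. Prolong each segment of $I$ strictly beyond its end until it meets $I^u$, and call the result $I^s$. Since $\phi(I)\subset I$, we get successively $\phi^{-1}(I^u)\subset I^u$ and $\phi(I^s)\subset I^s$.

Away from $\Sigma$, the vertices of the graph $I^s\cup I^u$ are $2\Pi$ T-shaped junctions. The complementary regions are flat, with $2\Pi+4\Pi$ right angles in all. There is no closed leaf, so they are rectangles by the Gauss--Bonnet formula, and there are $3\Pi/2$ of them. The two inclusions give the Markov property.

The set $I^s$ is cut into $2\Pi\leq2K$ edges. Write $E\rightsquigarrow E'$ if $\phi(E)\cap E'$ contains an arc. In that case there are arrows from the rectangles on the two sides of $E$ to those on the two sides of $E'$. Call $E$ \emph{initial} if $\phi^{-1}(E)\not\subset I^s$. In that case a subarc of $\phi^{-1}(E)$ is interior to a rectangle, which has arrows to both sides of $E$.

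Every edge $E$ can be reached from an initial edge. Otherwise the union $W$ of the edges from which $E$ can be reached would satisfy $\phi^{-1}(W)\subset W$, whereas $\phi^{-1}$ expands its length. A shortest chain from an initial edge to $E$ gives the two walks of (a). Unstable edges are treated in the same way with time reversed.

The construction also shows that a short path across $E$ is homotopic in $M_\Sigma$ to the path made of the two walks, one being run backwards. Every loop of $M_\Sigma$ is homotopic to a product of such crossings, arrows and inverses of arrows. Hence $H_1(\Gamma)\to H_1(M_\Sigma)$ is onto. As $\Gamma$ is strongly connected, (b) follows.
\end{proof}

Since $\phi$ is mixing, the matrix of $\Gamma$ is primitive. A closed walk codes a periodic point. It is freely homotopic to a multiple of a regular closed orbit or of a prong curve, and all of these curves are represented by closed walks.

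\begin{lem}\label{lem:primitive}
If a closed walk of length $n>2K$ is not a power of a simple cycle, then $n$ is not missing.
\end{lem}

\begin{proof}
At a suitable vertex, the walk is a product of first return loops which are not all equal. Reorder them so that equal loops are consecutive. The new closed walk is not a proper power. The codes of special points correspond to the sectors, which are permuted by $\phi$, so they have period at most $2\Pi\leq2K$. Hence the new walk codes a regular point. Its orbit avoids the sides of the rectangles, so its code is unique and its least period is $n$.
\end{proof}

Fix a vertex $R_0$ from which two different arrows start, and a closed walk $c_0$ at $R_0$ which uses both, with $|c_0|\leq2K$. Let $\Lambda$ be the semigroup of lengths of closed walks at $R_0$, including $0$. By Lemma~\ref{lem:primitive},
\begin{equation}\label{eq:gap}
\text{if $n>2K$ is missing, then }n-|c_0|\notin\Lambda .
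\end{equation}
By Wielandt's bound for primitive matrices, $\Lambda$ contains all integers from $K^2$ on. Therefore, on every surface,
\begin{equation}\label{eq:crude}
N(g,p)\leq81m^2+18m .
\end{equation}

Let $A=\Lambda\cap[0,4K]$, and let $\tau(R)<K$ be the length of a shortest walk from $R_0$ to $R$. If there is a walk of length $l\leq2K$ from $R$ to $R'$, then, returning from $R'$ to $R_0$ by a shortest walk, we see that
\begin{equation}\label{eq:tau}
\tau(R)+l-\tau(R')\in A-A .
\end{equation}
Summing over the arrows of a closed walk, we find that $A$ generates $\Z$. For the same reason, the closed walks at $R_0$ of length at most $2K$ generate $H_1(M_\Sigma)$.

\section{Proof of the main theorems}

Until \S\ref{ss:end} we suppose that $m$ is large and that some $n\geq m^2/8$ is missing. All implied constants are absolute.

\subsection{An invariant cohomology class}

Write $\|t\|$ for the distance from $t$ to $\Z$.

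\begin{lem}\label{lem:fourier}
There is a real number $\theta$ with $\|\theta\|\geq1/(4K)$ such that $\eta=\max_{x\in A}\|\theta x\|$ is $O(1/m)$.
\end{lem}

\begin{proof}
Choose $\ell\in A\setminus\{0\}$ and let $\bar A$ be the image of $A$ in $\Z/\ell$. Write $i\bar A$ for the set of sums of $i$ elements of $\bar A$. Put $n'=n-|c_0|$ and $j=\lfloor n'/(24K)\rfloor$, so that $m=O(j)$. A sum of $6j$ elements of $A$ is at most $n'$. If it were congruent to $n'$ modulo $\ell$, then $n'$ would be in $\Lambda$, against \eqref{eq:gap}. Hence $6j\bar A\neq\Z/\ell$.

Since $\bar A$ contains $0$ and generates $\Z/\ell$, the sets $i\bar A$ increase strictly for $i\leq6j$. Choose $i$ with $j\leq i<2j$ and $|(i+1)\bar A|-|i\bar A|\leq\ell/j$, and put $B=i\bar A$. Then $|B|\geq j$, and $B+B+B$ omits some residue $y$.

For a character $\kappa$ of $\Z/\ell$, put $\hat B(\kappa)=\sum_{z\in B}\kappa(z)$. We have
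\[
\sum_\kappa\hat B(\kappa)^3\,\overline{\kappa(y)}=0,\qquad\sum_\kappa|\hat B(\kappa)|^2=\ell|B| .
\]
So some $\kappa\neq1$ satisfies $|\hat B(\kappa)|\geq|B|^2/\ell\geq j^2/\ell$. For $x\in\bar A$, both $B$ and $B+x$ lie in $(i+1)\bar A$, and their symmetric difference has at most $2\ell/j$ elements. Thus
\[
|\kappa(x)-1|\leq\frac{2\ell}{j\,|\hat B(\kappa)|}\leq\frac{2\ell^2}{j^3}=O(1/m).
\]
Finally, $\kappa(x)=\exp(2\pi\sqrt{-1}\,\theta x)$ for some $\theta\in\ell^{-1}\Z\setminus\Z$.
\end{proof}

We may assume that $\eta<1/100$. The \emph{residue} of a class in $H^1(M_\Sigma)$ at a special point is its value on a small loop around that point in the fibre.

\begin{lem}\label{lem:class}
There is a class $\beta\in H^1(M_\Sigma)$, not proportional to $\alpha$, which has non-zero residue at only $O(1)$ special points and satisfies
\begin{equation}\label{eq:rot}
\bigl|\beta(w)-\theta|w|\bigr|\leq2\eta
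\end{equation}
for every closed walk $w$ of length at most $2K$.
\end{lem}

\begin{proof}
Put $\sigma(R)=\theta\tau(R)\in\R/\Z$. By \eqref{eq:tau}, a walk of length $l\leq2K$ from $R$ to $R'$ gives
\begin{equation}\label{eq:sigma}
\|\sigma(R')-\sigma(R)-l\theta\|\leq2\eta .
\end{equation}
By Lemma~\ref{lem:markov}(a), $\|\sigma(R)-\sigma(R')\|\leq4\eta$ for adjacent rectangles. The rectangles containing a given regular point are pairwise adjacent. So, averaging with a partition of unity, we obtain a continuous map $U:S\setminus\Sigma\to\R/\Z$ which is within $4\eta$ of $\sigma(R)$ on each $R\setminus\Sigma$.

By \eqref{eq:sigma}, $U\circ\phi-U$ lifts to a continuous real function $\vartheta$ with $|\vartheta-\theta|\leq10\eta$. The formula $(z,t)\mapsto U(z)+t\vartheta(z)$, for $0\leq t\leq1$, defines a map from the mapping torus of $S\setminus\Sigma$ to $\R/\Z$. Let $\beta$ be its class.

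To an arrow $R\to R'$ attach the real number $\delta\in[-2\eta,2\eta]$ which is congruent to $\sigma(R')-\sigma(R)-\theta$. Following the map along a closed walk $w$, we find that $\beta(w)$ is the sum of the numbers $\theta+\delta$ over its arrows. If $|w|\leq2K$, each partial sum of the $\delta$ is within $2\eta$ of an integer, by \eqref{eq:sigma}. By induction this integer is $0$, which proves \eqref{eq:rot}.

A small loop around $z\in\Sigma$ crosses $2k_z$ edges, so the residue at $z$ has modulus at most $8k_z\eta$. The residues are integers, and the sum of their moduli is at most $8\Pi\eta=O(1)$.

If $\beta$ were proportional to the primitive class $\alpha$, the ratio would be an integer. Applying \eqref{eq:rot} to a power of a simple cycle, of length between $K$ and $2K$, we would get $\|\theta\|\leq2\eta/K$. This contradicts Lemma~\ref{lem:fourier}.
\end{proof}

\subsection{The cone of closed orbits}

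Let $Q$ consist of $P$ and of the special points where $\beta$ has non-zero residue. This set is invariant, and $\beta$ descends to $M=M_Q$. The norm of $\alpha$ in $M$ is
\[
m'=2g-2+|Q|=m+O(1).
\]
Let $H\subset\Z^2$ be the image of $h=(\alpha,\beta):H_1(M)\to\Z^2$. It is a lattice of rank two. The \emph{class} of a closed orbit or walk will mean its image under $h$.

Let $\cC\subset H\otimes\R$ be the cone spanned by the classes of closed orbits. It is also spanned by the classes of simple cycles, and it has dimension two by Lemma~\ref{lem:markov}(b). Let $u,v$ be the primitive vectors of $H$ on its two edges, and put
\[
b=\alpha(u),\qquad d=\alpha(v),\qquad\Delta=[H:\Z u+\Z v].
\]

\begin{lem}\label{lem:cone}
There is $z_0\in H\cap\cC$ with $\alpha(z_0)=O(m)$ such that every element of $H\cap(z_0+\cC)$ is the class of a closed walk which is not a power of a simple cycle. Consequently
\[
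n\leq bd/\Delta+O(m).
\]
\end{lem}

\begin{proof}
Let $\gamma,\gamma'$ be simple cycles with classes on the two edges of $\cC$. By \eqref{eq:rot},
\[
|\alpha(\gamma)\beta(\gamma')-\alpha(\gamma')\beta(\gamma)|\leq8K\eta=O(1).
\]
So the subgroup $H_0$ generated by their classes has index $O(1)$ in $H$. The closed walks at $R_0$ of length at most $2K$ generate $H/H_0$. Hence each coset contains the class of a closed walk $w_\nu$ at $R_0$ of length $O(m)$.

Take a closed walk $w$ at $R_0$, of length $O(m)$, which contains $c_0$ and meets both $\gamma$ and $\gamma'$. Put $z_0=h(w)+\sum_\nu h(w_\nu)$. If $z\in H\cap(z_0+\cC)$, then for some $\nu$
\[
z-h(w)-h(w_\nu)\in H_0\cap\cC=\N h(\gamma)+\N h(\gamma').
\]
Inserting copies of $\gamma$ and $\gamma'$ in $ww_\nu$ gives the required walk.

For an integer $l>0$, the line $\alpha=l$ meets $\cC$ in a segment whose length is $l\Delta/(bd)$ times the spacing of the points of $H$ on this line. So the segment contains a point of $H$ if $l\geq bd/\Delta$. By Lemma~\ref{lem:primitive}, $n-\alpha(z_0)<bd/\Delta$.
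\end{proof}

We regard $H^*=\operatorname{Hom}(H,\Z)$ as a subgroup of $H^1(M)$.

\begin{lem}\label{lem:norm}
On the cone dual to $\cC$, the Thurston norm is the evaluation on a vector $e=xu+yv\in H$ with $x\geq1$ and $y\geq1$.
\end{lem}

\begin{proof}
Restrict the norm to $H^*\otimes\R$. Its dual ball $\cB$ is a polygon with vertices in $H$, symmetric about $0$ (\ref{norm}). By (\ref{fried}), the cone dual to $\cC$ is exactly the set where the norm is the evaluation on a certain vertex $e$. Hence $\cB\subset e-\cC$, and the two sides issuing from $e$ have directions $-u$ and $-v$.

The norm of $\xi\in H^*$ has the parity of the number of boundary curves of a minimising surface. These curves are essential, and their number on a torus $T\subset\partial M$ is odd exactly when $\xi$ is non-zero modulo $2$ on $H_1(T)$. So the parity of the norm depends only on $\xi$ modulo $2H^*$. Every open cone contains elements of each coset of $2H^*$. It follows that all the vertices of $\cB$ are congruent modulo $2H$.

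The vertex next to $e$ in the direction $-u$ is therefore $e-2ku$, for an integer $k\geq1$. Its opposite belongs to $\cB\subset e-\cC$. Thus $2e-2ku\in\cC$, and $x\geq k$. In the same way $y\geq1$.
\end{proof}

Now $m'=xb+yd$, so that $bd/\Delta\leq m'^2/(4xy\Delta)$. If $\Delta=1$, then $x$ and $y$ are integers. Hence there is an absolute constant $C$ such that
\begin{equation}\label{eq:dich}
n\leq m^2/8+Cm\qquad\text{or}\qquad\Delta=x=y=1 .
\end{equation}

\subsection{The exceptional case}

In this subsection we suppose that $\Delta=x=y=1$. We use $u,v$ as a basis to identify $H$ with $\Z^2$, and we write $h=(\xi_1,\xi_2)$. Then $\cC$ is the positive quadrant, and $s\xi_1+t\xi_2$ has norm $s+t$ for $s,t\geq0$. Moreover
\[
\alpha=b\xi_1+d\xi_2,\qquad\gcd(b,d)=1,\qquad b+d=2g-2+|Q| .
\]
By Lemma~\ref{lem:cone}, $bd\geq m^2/9$, while $b+d\leq2m$. Hence $b,d\geq m/18$. So the coordinates of $z_0$, and those of the classes of all simple cycles, are bounded by an absolute integer $C_0$.

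\begin{lem}\label{lem:top}
One of the following holds:
\begin{enumerate}
\item[(A)] $p\leq4$ and $b+d\leq2g+2$;
\item[(B)] $g=0$ and $b+d\leq p$;
\item[(C)] $g=1$ and $b+d=p$.
\end{enumerate}
Unless we are in case {\rm(C)}, $h$ has rank two on at least two boundary tori of $M$.
\end{lem}

\begin{proof}
As $M$ is hyperbolic and $\xi_i$ has norm $1$, this class is dual to a connected incompressible surface $F_i$, which is a pair of pants or a one-holed torus. In particular $\partial M\neq\emptyset$. By joining opposite boundary curves with an annulus, we may assume that the boundary curves of $F_i$ on each torus are coherently oriented.

For a boundary torus $T$, let $\iota_T$ be the algebraic intersection number of $\partial F_1$ and $\partial F_2$ on $T$. Up to sign it is the determinant of $h$ on $H_1(T)$, and $\sum_T\iota_T=0$. The torus $T$ corresponds to an orbit in $Q$, of period $s_T$, and $\alpha(H_1(T))=s_T\Z$. Hence $s_T$ divides $\iota_T$.

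Since $T$ contains a closed orbit, $h$ is not zero on $H_1(T)$. If $\iota_T=0$, then $h(H_1(T))=\Z\omega_T$ for some $\omega_T\in\N^2\setminus\{0\}$. In that case $s_T=\alpha(\omega_T)$, and $F_i$ has $\xi_i(\omega_T)$ boundary curves on $T$. Moreover $\beta$ has residue zero on the corresponding orbit, which therefore lies in $P$.

Suppose that all $\iota_T$ vanish. Then $Q=P$ and $p=br_1+dr_2$, where $r_i\in\{1,3\}$ is the number of boundary curves of $F_i$. So $2g-2=b(1-r_1)+d(1-r_2)$. As $b,d>1$, this forces $r_1=r_2=1$, and (C) holds.

Otherwise $\iota_T\neq0$ for at least two tori, so both $F_i$ are pairs of pants. We make them totally geodesic (\ref{adams}); compare \cite{Yos} for what follows. They are distinct, so they meet transversally, along $\frac12\sum|\iota_T|$ disjoint geodesics joining cusps. All intersection points on a given cusp torus have the same sign. Hence each geodesic joins an end with $\iota_T>0$ to an end with $\iota_T<0$. By (\ref{adams}) there are at most two geodesics. If there are two, they involve all three ends of each $F_i$.

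Suppose that there are two. Each boundary torus meets $F_1$ or $F_2$, so no $\iota_T$ vanishes. Then $|Q|\leq\sum|\iota_T|=4$, and (A) holds.

Suppose that there is only one. Then two tori have $\iota_T=\pm1$. Each of them has $s_T=1$ and contains one boundary curve of each $F_i$. For the other tori, $\sum\omega_T=(1,1)$. They account for $b+d$ points of $P$, and $|Q|=b+d+2$. Hence $g=0$, and (B) holds.
\end{proof}

To count closed orbits, consider the formal power series
\[
Z(X,Y)=\prod_\gamma\bigl(1-X^{\xi_1(\gamma)}Y^{\xi_2(\gamma)}\bigr),
\]
where $\gamma$ runs over the prime regular closed orbits and the prong curves of $M_\Sigma$. The series $-\log Z$ has non-negative coefficients. The coefficient of $X^iY^j$ is positive exactly when $(i,j)$ is the class of a multiple of some $\gamma$, that is, of a closed walk.

The next lemma will also be applied to an example. It uses only the following facts: $\partial M\neq\emptyset$; the map $(\xi_1,\xi_2)$ is onto $\Z^2$; the classes of closed orbits lie in $\N^2\setminus\{0\}$ and meet both axes; and $\xi=\xi_1+\xi_2$ has norm $2$. Let $G$ be the cross-section dual to $\xi$, and $\psi$ its first return map.

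\begin{lem}\label{lem:zeta}
If $\psi$ has no interior singularity, then
\begin{equation}\label{eq:Z1}
Z=1-a(X+Y)+XY,\qquad a\geq2 .
\end{equation}
Otherwise $G$ is a two-holed torus with one prong on each boundary circle and two three-prong singularities. The flow then has a symmetry which exchanges $\xi_1$ with $\xi_2$ and exchanges the two circles of $\partial G$, and
\begin{equation}\label{eq:Z2}
Z=1-a(X+Y)+c(X^2+Y^2)-rXY-aXY(X+Y)+X^2Y^2,
\end{equation}
where $a,c,r$ are integers with $a\geq1$, $a^2+r\geq0$ and $a^2\geq4c$.
\end{lem}

\begin{proof}
The surface $G$ is a four-holed sphere or a two-holed torus. Let $G^\circ\subset M_\Sigma$ be obtained from it by blowing up the interior singularities, and put $D=-\chi(G^\circ)$. By (\ref{prongs}), $2\leq D\leq4$, and $D>2$ is possible only for the torus.

Let $\varepsilon:\pi_1(M_\Sigma)\to\{\pm1\}$ be the orientation character of the unstable line field. It equals $1$ on prong curves. For $|s|=1$, let $L_s$ be the complex local system of rank one with holonomy $\varepsilon s^{\xi_2}$. Since $\xi_2$ is not a multiple of $\xi$, the system $L_s$ is non-trivial on $G^\circ$ for all but finitely many $s$. When it is non-trivial, $H_1(G^\circ;L_s)$ has dimension $D$ and the other homology groups vanish.

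In the twisted Lefschetz formula \cite{Fri83}, the index of a fixed point is multiplied by the holonomy along its orbit. By (\ref{index}), each regular fixed point and each fixed unstable prong of an iterate of $\psi$ contributes $-s^j$, where $j$ is the value of $\xi_2$ on its closed trajectory. Therefore, whenever $L_s$ is non-trivial on $G^\circ$,
\begin{equation}\label{eq:det}
Z(t,st)=\det\bigl(1-t\psi_*\mid H_1(G^\circ;L_s)\bigr).
\end{equation}
So $Z$ is a polynomial of total degree $D$.

The map $\psi_*$ preserves the skew-Hermitian intersection form. The radical of this form is spanned by the boundary circles on which $L_s$ is trivial, and $\psi_*$ permutes these up to factors of modulus one. Hence the spectrum of $\psi_*$ is invariant under $z\mapsto1/\bar z$. In particular the coefficient of $t^D$ in $Z(t,st)$, which is an integer polynomial in $s$, has modulus one on the unit circle. It is thus a monomial, and we obtain
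\begin{equation}\label{eq:recip}
Z(X,Y)=\pm X^iY^jZ(X^{-1},Y^{-1}),\qquad i+j=D .
\end{equation}

Let $D=2$. As there are closed orbits on both axes, $Z(X,0)\neq1$ and $Z(0,Y)\neq1$. So $i=j=1$ and $Z=1-aX-a'Y\pm XY$ with $a,a'\geq1$. By \eqref{eq:recip} the sign is $+$ and $a=a'$. If $a=1$, the product defining $Z$ has only two factors, which is absurd. This proves \eqref{eq:Z1}.

Let $D>2$. The hyperelliptic involution of the twice-punctured torus exchanges the punctures, acts by $-1$ on $H_1(G)$, and is central in the mapping class group \cite{FM}. Isotopic pseudo-Anosov maps are conjugate by a map isotopic to the identity \cite{FLP}, so the involution has a representative which commutes with $\psi$. This gives a symmetry of the flow which preserves $\xi$ and sends $\xi_2$ to $k\xi-\xi_2$ for some $k$. The extreme values of $\xi_2/\xi$ on closed orbits are $0$ and $1$, so $k=1$. The symmetry thus exchanges $\xi_1$ and $\xi_2$.

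It follows that $Z(X,Y)=Z(Y,X)$, so $i=j=2$ and $D=4$. The numbers of prongs are now given by (\ref{prongs}). They are all odd, so $L_1$ is non-trivial on each boundary circle of $G^\circ$. For $s=1$ the map $\psi_*$ therefore preserves a real symplectic form, and has determinant $1$. So the sign in \eqref{eq:recip} is $+$, which gives \eqref{eq:Z2}.

The coefficients of $X$ and $XY$ in $-\log Z$ are $a$ and $a^2+r$, so these numbers are non-negative. If $a=0$, then $Z(t,t)$ is even and $\psi$ has no regular point of odd period, although it is mixing. Finally, the power sums of the roots of $t^2-at+c$ are non-negative, being positive multiples of coefficients of $-\log Z(X,0)$. So these roots are real.
\end{proof}

\begin{lem}\label{lem:realise}
Let $(i,j)\in\N^2$, with $i+j$ larger than a suitable absolute constant. If $i,j\geq1$, then $ib+jd$ is not missing. In cases {\rm(A)} and {\rm(B)}, this also holds when $ij=0$.
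\end{lem}

\begin{proof}
We may assume that $ib+jd>2K$. If $i,j\geq C_0$, apply Lemmas~\ref{lem:cone} and~\ref{lem:primitive}. By symmetry, it remains to treat the case where $j<C_0$ and $i$ is large.

Put $q(X)=Z(X,0)=(1-\lambda_1X)(1-\lambda_2X)$, where $\lambda_2$ may be zero. By Lemma~\ref{lem:zeta}, the $\lambda_i$ are real and have sum $a\geq1$. We order them so that $\lambda_1\geq|\lambda_2|$, and we note that $\lambda_2\neq-\lambda_1$. In case \eqref{eq:Z2} put $k=a^2+r\geq0$. Then
\begin{equation}\label{eq:excl}
(k,c)\neq(0,1).
\end{equation}
Indeed, otherwise $Z=q(X)q(Y)$, and no closed walk would have a class with two positive coordinates, contrary to Lemma~\ref{lem:cone}.

\emph{The case $j\geq1$.} The coefficient $Z_j(X)$ of $Y^j$ in $-\log Z$ is a rational function whose denominator is a power of $q$. According to the form of $Z$,
\[
Z_1=\frac{a-X}{1-aX}\qquad\text{or}\qquad Z_1=a+X\,\frac{k+a(1-c)X}{1-aX+cX^2}.
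\]
This is not a polynomial. In the first case, $a\geq2$. In the second case, use \eqref{eq:excl} if $c\neq0$, and $k\geq0$ if $c=0$. So there are closed walks of class $(i',1)$ for infinitely many $i'$. Repeating them $j$ times, we see that $Z_j$ is not a polynomial either. Distinct poles of $Z_j$ have distinct moduli, so its coefficients are eventually non-zero. Thus $(i',j)$ is the class of a closed walk for all $i'$ beyond a bound which may depend on $\phi$.

To remove this dependence, put $J=C_0!$ and start from a closed walk of class $(i',j)$ with $i'\geq i$ and $i'\equiv i\pmod J$. Its length is at least $ib$, which exceeds $K(J+1)C_0$ when $i$ is larger than an absolute constant. Each block of $K$ consecutive arrows contains a simple cycle, so the walk contains $(J+1)C_0$ non-overlapping simple cycles. At least $JC_0$ of them have a class $(l,0)$, with $1\leq l\leq C_0$, and some value $l$ occurs $J$ times. Deleting $J/l$ of these cycles lowers $i'$ by $J$. Repeating this operation, we reach a closed walk of class $(i,j)$. If it were a power of a simple cycle, the exponent would divide $j$, and we would have $i\leq C_0^2$. So Lemma~\ref{lem:primitive} applies.

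\emph{The case $j=0$, under {\rm(A)} or {\rm(B)}.} We claim that $\lambda_1>1$. If not, $Z$ has the form \eqref{eq:Z2} with $(a,c)=(1,0)$ or $(2,1)$, so that $q(1)=0$.

By Lemma~\ref{lem:top}, the two circles of $\partial G$ lie on different tori, on which $h$ has rank two. Each circle has one prong, so the two prong curves satisfy $\xi=1$. They are exchanged by the symmetry, so one of them has class $(1,0)$. Let $T$ be its torus and $\mu=\partial G\cap T$. Then $\varepsilon(\mu)=-1$ and $\xi_2(\mu)\neq0$. Choose $s$ with $s^{\xi_2(\mu)}=-1$.

The system $L_s$ is trivial on $T$, which is generated by $\mu$ and the prong curve. It is non-trivial on the loops around the three-prong singularities, so $H_2(G^\circ,\partial G^\circ;L_s)=0$. Hence $\mu$ defines a non-zero element of $H_1(G^\circ;L_s)$ fixed by $\psi_*$. By \eqref{eq:det},
\[
0=Z(1,s)=q(1)(1+s^2)-(2a+r)s .
\]
Thus $r=-2a$ and $0\leq k=a^2-2a$. This leaves only $a=2$, $c=1$, $k=0$, which is excluded by \eqref{eq:excl}. The claim is proved.

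Since $q$ has integer coefficients, $\lambda_1>1$ implies $\lambda_1\geq3/2$, as one sees by considering $a=1$, $a=2$ and $a\geq3$. From $\lambda_1+\lambda_2\geq1$ we get $\lambda_1^i+\lambda_2^i\geq\lambda_1^{i-1}$. By M\"obius inversion, the number of factors of $Z$ of class $(i,0)$ is at least $(\lambda_1^{i-1}-2i\lambda_1^{i/2})/i$. This is positive when $i$ is larger than an absolute constant. The corresponding orbits have least period $ib>\Pi$, so they are not prong curves, and are regular.
\end{proof}

\subsection{End of the proof}\label{ss:end}

We first prove the upper bounds in Theorem~\ref{thm:exact}. By (\ref{persist}) it is enough to bound the missing integers of $\phi$. Let $n>m^2/8+Cm$ be missing. By \eqref{eq:dich} we are in the exceptional case. Lemma~\ref{lem:top} shows that this is impossible if $g\geq2$ and $p\geq5$, which gives the inequality in (4).

In any representation $n=ib+jd$ with $i,j\in\N$, the sum $i+j\geq n/(2m)$ is large, so Lemma~\ref{lem:realise} applies. Recall that $bd-b-d$ is the largest integer outside $\N b+\N d$. Hence $bd$ is the largest integer not of the form $ib+jd$ with $i,j\geq1$. We conclude that $n\leq bd-b-d$ in cases (A) and (B), and that $n\leq bd$ in case (C).

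The function $\Phi(k)-k$ is increasing for large $k$. So $n$ is at most $\Phi(2g+2)-(2g+2)$, $\Phi(p)-p$ or $\Phi(p)$ in the three respective cases. The first number is $g^2-2$ for odd $g$ and $g^2-5$ for even $g$. Each of the three exceeds $m^2/8+Cm$ when $m$ is large. This proves the upper bounds, and Theorem~\ref{thm:bound} follows from them and from \eqref{eq:crude}.

\smallskip

For the lower bounds we use the magic manifold, which is the exterior of the three-chain link. The following facts are in \cite{KT,KT2,KKT}. Its first cohomology has integer coordinates $(x,y,z)$ in which
\[
x>0,\quad y>0,\quad x>z,\quad y>z
\]
is the open cone over a fibred face. The fibre of a primitive class in this cone has Euler characteristic $-(x+y-z)$. The numbers of its boundary circles on the three tori are
\[
\gcd(x,y+z),\qquad\gcd(y,z+x),\qquad\gcd(z,x+y),
\]
and the total numbers of prongs on these tori are $x$, $y$ and $x+y-2z$. There is no interior singularity. The dilatation is the largest root of
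\[
t^{x+y-z}-t^x-t^y-t^{x-z}-t^{y-z}+1 .
\]

Collapse the boundary circles to points, and mark at least those which have one prong. We get a pseudo-Anosov map, on which each torus gives one periodic orbit. Suppose that the class is $b\xi_1+d\xi_2$, where $\xi_1,\xi_2$ are integral classes in the closed cone. By (\ref{fried}), all periodic orbits other than these three have their periods in $\N b+\N d$. Below, $b$ and $d$ are large and coprime. In the first three examples they are chosen so that $bd=\Phi(b+d)$.

\smallskip
(1) Take $b(1,1,1)+d(0,0,-1)$ with $b+d=2g+2$, so that $b$ and $d$ are odd. The three orbits have periods $1,1,2$, with $b,b,d$ prongs at each point, and the genus is $g$. Marking some of these orbits gives any $p\leq4$. The integer $bd-b-d$ is not a period.

\smallskip
(2) Take $b(1,0,0)+d(0,1,0)$ with $b+d=p$. The three orbits have periods $1,1,p$, with $b,d,1$ prongs at each point, and the genus is $0$. Mark the third orbit. Again $bd-b-d$ is not a period.

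\smallskip
(3) Take $\xi_1=(1,0,-1)$, $\xi_2=(0,1,-1)$ and $b+d=p$. The three orbits have periods $b,d,p$, with $1,1,3$ prongs at each point, and the genus is $1$. Mark the first two. The boundary slope on the third torus does not depend on $(b,d)$, and filling it gives the Whitehead link exterior \cite{KKT}, to which $\xi_1$ and $\xi_2$ descend. The prong curves on its two tori have periods $b$ and $d$ for every coprime pair, so their classes are $(1,0)$ and $(0,1)$. The fibre of $\xi_1+\xi_2$ is a two-holed torus with two interior singularities. So Lemma~\ref{lem:zeta} applies, and $Z$ has the form \eqref{eq:Z2}.

The dilatation $\lambda$ of this fibre is the largest root of $t^4-2t^3-2t+1$, so $\lambda+\lambda^{-1}=1+\sqrt3$. The series $-\log Z(t,t)$ has non-negative coefficients and radius of convergence $\lambda^{-1}$, so $Z(\lambda^{-1},\lambda^{-1})=0$. Now
\[
t^{-2}Z(t,t)=(t+t^{-1})^2-2a(t+t^{-1})+2c-r-2 .
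\]
Comparing with the minimal polynomial of $1+\sqrt3$, we find $a=1$ and $r=2c$. The inequalities $a^2+r\geq0$ and $a^2\geq4c$ then give $c=0$. Thus $Z(X,0)=1-X$ and $Z(0,Y)=1-Y$, and the two prong curves are the only factors of $Z$ on the axes. Every regular orbit therefore has period $ib+jd$ with $i,j\geq1$, and $bd$ is not a period.

\smallskip
(4) Take $p(1,0,0)+g(0,1,-1)$ with $p=2g-1$. The three orbits have periods $p,1,1$, with $1,g,p+3g$ prongs at each point, and the genus is $g$. Mark the first orbit, so that $m=4g-3$. The integer $pg-p-g=m^2/8-O(m)$ is not a period.

\smallskip
This completes the proof of Theorem~\ref{thm:exact}. \qed

\begin{rmk}
Consider a homeomorphism of the disc which is of pseudo-Anosov type relative to $k$ interior points, with $k$ large. The boundary gives one more marked point, which is fixed. In case (B) of Lemma~\ref{lem:top}, it is not among the $b+d$ marked points found in the proof, since their periods are at least $\min(b,d)$. Hence all periods $n>\Phi(k)-k$ occur. Example (2) shows that this is optimal, even for a single orbit of period $k$.

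Lemma~\ref{lem:norm} uses no assumption on the periods. For a pseudo-Anosov map of the annulus with $k$ marked points, with the angular class in place of $\beta$, it shows that the denominators of the endpoints of the rotation interval have sum at most $k$. For horseshoe orbits this inequality is due to de Carvalho and Hall \cite[Lemma 12]{dCH}, who raise the question of a general version.

Finally, some restriction on $m$ is needed in Theorem~\ref{thm:exact}. A torus automorphism of determinant $1$ and trace $-3$ has five fixed points, and so has its square. Hence $N(1,1)\geq2$, which contradicts the formula in (1). Our method says little about the finitely many small surfaces, and it does not give the exact value of $N(g,p)$ in case (4).
\end{rmk}

\end{document}
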